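\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=\roman*),ref=\roman*),font=\textup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of the partitioned index theorem]{A short proof of the partitioned manifold index theorem for noncompact hypersurfaces}
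\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a complete Riemannian manifold $M$ be cut in two by a possibly noncompact hypersurface $N$. Hochs and de Kok showed, under three uniformity assumptions on the embedding, that the partitioned index of a Dirac operator on $M$ is the image of the coarse index of the induced operator on $N$. We give a short proof of this equality that needs none of the three assumptions. It rests on finite propagation speed, basic $K$-theory of $C^*$-algebras, and one ordinary differential equation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background}

Let $D$ be a Dirac operator on a complete odd-dimensional manifold $M$, and let $N$ be a hypersurface dividing $M$ into two parts $M_\pm$. For compact $N$, Roe \cite{Roe88} showed that an integer extracted from $D$ and the partition equals the index of a Dirac operator $D_N$ on $N$. Higson \cite{Higson} expressed this integer through the Cayley transform of $D$, and reproved the theorem by cutting and pasting $M$ into a cylinder.

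Hochs and de Kok \cite[Theorem 2.23]{HdK} extended the result to connected, possibly noncompact $N$, in the form
\begin{equation}\label{eq:main}
\Phi(\Ind(D_N))=\Ind(D;N)\quad\in K_0(C^*(N\subseteq M)).
\end{equation}
They assume that
\begin{enumerate}[(a)]
\item the intrinsic distance on $N$ is coarsely equivalent to the distance inherited from $M$;
\item $N$ has a tubular neighbourhood of constant radius;
\item on that neighbourhood, the metric is uniformly comparable to the product metric.
\end{enumerate}
Their proof treats the cylinder by products and suspension in $K$-homology, Paschke duality and a series of homotopies. It then passes to $M$ through a chain of isomorphisms between the $K$-theory groups of several Roe algebras.

There are other routes to results of this kind. Siegel \cite{Siegel} and, in the uniform setting, Lyko \cite{Lyko} use Mayer--Vietoris sequences. This is formally brief, but it moves the work into the $K$-homological principle that the boundary of a Dirac class is a Dirac class \cite[Chapter 11]{HR}. Bunke and Ludewig \cite{BL} work with coarse homology theories and assume a product structure near $N$. Engel and Wulff \cite{EW} treat spin Dirac operators, using bordism invariance of the coarse index \cite{Wulff}. Hochs and Wang \cite{HW} prove a quantitative version that relaxes (a), for uniformly embedded hypersurfaces in spin manifolds of bounded geometry. They compute the cylinder by a Kasparov product.

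\subsection*{Results}

We prove \eqref{eq:main} without (a), (b) or (c); see Theorem \ref{thm:main}. The proof uses no $K$-homology, Kasparov products or bordism invariance, and no result of \cite{HdK}. It has two steps.
\begin{enumerate}
\item On the cylinder $Z=\R\times N$, both sides of \eqref{eq:main} come from the $K$-theory of one fixed algebra of $2\times2$ matrix functions on a half-line. Classes in that group are determined by their values at the origin. This reduces the cylinder to the equation $v'+\sgn(t)v=0$ (Section \ref{sec:product}).
\item In general, we regard $M$ and $Z$ as the two bars of a cross $X\subseteq\R\times M$. The cross also contains a manifold $W$ made of half of $M$ and half of $Z$. The Cayley transforms of all three manifolds act on one Hilbert space, and their indices lie in one group, where they can be compared directly (Section \ref{sec:general}). We only need the inclusions into $X$ to be Lipschitz, and this can be arranged with an arbitrarily thin collar.
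\end{enumerate}
The same argument applies to hypersurfaces with any number of components (Theorem \ref{thm:disconnected}).

The closest earlier argument is Higson's \cite{Higson}, which \cite{HdK} also follows. The Cayley transform, the manifold $W$ and the index computation on the line are taken from it. Comparing operators by finite propagation speed is the usual method for relative index theorems; see for example \cite{BE}. The algebra in step i) is $C_0(\R)\rtimes\Z/2$. Its universal role is familiar from the spectral picture of graded $K$-theory \cite{HG}, which Zeidler \cite{Zeidler} applied to product formulas and partitioned manifolds. What we add is the use of evaluation at the origin in place of a product formula, and of the single space $X$ in place of the coarse equivalences.

\section{Preliminaries}

This section fixes notation and states the textbook results that we use, as Propositions \ref{prop:cover} and \ref{prop:analysis}.

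\subsection{Roe algebras}

Let $X$ be a proper metric space. An \emph{ample $X$-module} is a separable Hilbert space $H$ with a nondegenerate representation of $C_0(X)$ in which no nonzero function acts compactly. The representation extends to bounded Borel functions, and $1_A$ denotes the projection given by a Borel set $A$. For a closed set $N\subseteq X$, put $B_R(N)=\{x: d_X(x,N)<R\}$. A bounded operator $T$ on $H$
\begin{enumerate}
\item has \emph{propagation at most $R$} if $1_AT1_B=0$ whenever $d_X(A,B)>R$;
\item is \emph{locally compact} if $1_KT$ and $T1_K$ are compact for all compact $K$;
\item is \emph{supported near $N$} if $T=1_{B_R(N)}T1_{B_R(N)}$ for some $R$.
\end{enumerate}
Let $\cF(X)$ be the norm closure of the operators of finite propagation. Those that are also locally compact have as their closure the \emph{Roe algebra} $C^*(X)$. Those that are, in addition, supported near $N$ have as their closure the \emph{localized Roe algebra} $C^*(N\subseteq X)$. Both are ideals in $\cF(X)$. Note that an operator $T$ of finite propagation is supported near $N$ as soon as $T=1_{B_R(N)}T$ or $T=T1_{B_R(N)}$ for some $R$.

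We call a Borel set $A\subseteq X$ an \emph{arm} (relative to $N$) if
\begin{equation}\label{eq:arm}
d_X(a,N)\leq d_X(a,b)\qquad\text{for all $a\in A$ and $b\in X\setminus A$.}
\end{equation}
The next lemma is a form of \cite[Lemma 4.3]{Roe96}.

\begin{lemma}\label{lem:arm}
If $A$ is an arm and $T\in C^*(X)$, then $[1_A,T]\in C^*(N\subseteq X)$.
\end{lemma}
\begin{proof}
We may assume that $T$ is locally compact, with propagation at most $R$. By \eqref{eq:arm}, the operator $1_AT(1-1_A)$ is unchanged by left multiplication with $1_{B_{R+1}(N)}$. So it lies in $C^*(N\subseteq X)$. Applying this to $T^*$ shows that $(1-1_A)T1_A$ does too, and the commutator is the difference of the two.
\end{proof}

Let $d_N\geq d_X|_N$ be a metric on $N$ that defines the subspace topology and is proper. Let $H_N$ be an ample $N$-module. An isometry $V\colon H_N\to H$ \emph{covers the inclusion} if there is an $R$ such that $1_AV1_B=0$ for all Borel sets $A\subseteq X$ and $B\subseteq N$ with $d_X(A,B)>R$.

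\begin{proposition}[{\cite[Lemma 6.3.11, Propositions 6.3.12 and 6.4.7]{HR}}]\label{prop:cover}
Isometries $V$ covering the inclusion exist. The homomorphism $T\mapsto VTV^*$ induces a map
\[
\Phi_X\colon K_0(C^*(N,d_N))\to K_0(C^*(N\subseteq X))
\]
that does not depend on $V$. If $d_N=d_X|_N$, then $\Phi_X$ is an isomorphism.
\end{proposition}

For general $d_N$, the map $\Phi_X$ is this isomorphism preceded by the map induced by $\id\colon(N,d_N)\to(N,d_X|_N)$.

\subsection{Elliptic operators}

The symbol of a first-order differential operator $D$ is defined by $\sigma_D(df)=[D,f]$.

\begin{proposition}[{\cite[Sections 10.2, 10.3 and 10.5]{HR}}]\label{prop:analysis}
Let $D$ be a formally self-adjoint, first-order elliptic operator on a Hermitian vector bundle over a complete Riemannian manifold $Y$, with $\|\sigma_D(\xi)\|\leq C|\xi|$ for all $\xi\in T^*Y$. Then $D$ is essentially self-adjoint, $e^{isD}$ has propagation at most $C|s|$, and $\varphi(D)$ is locally compact for all $\varphi\in C_0(\R)$.
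\end{proposition}

If $\hat\varphi\in C_c^\infty(\R)$, then
\begin{equation}\label{eq:fourier}
\varphi(D)=\frac1{2\pi}\int_\R\hat\varphi(s)e^{isD}\,ds
\end{equation}
has finite propagation. Such $\varphi$ are dense in $C_0(\R)$, so $\varphi(D)\in C^*(Y)$ for all $\varphi\in C_0(\R)$. In particular, the \emph{Cayley transform}
\[
(D-i)(D+i)^{-1}=1-2i(D+i)^{-1}
\]
is a unitary in $1+C^*(Y)$.

\subsection{The index of a projection and a unitary}

Let $\cJ$ be an ideal in a unital $C^*$-algebra $\cE$, and let $\partial\colon K_1(\cE/\cJ)\to K_0(\cJ)$ be the index map. Its sign is such that it gives the Fredholm index for the ideal of compact operators. If $P\in\cE$ is a projection and $U\in\cE$ is a unitary with $[P,U]\in\cJ$, then $1+P(U-1)$ is unitary modulo $\cJ$. We set
\[
\ind(P,U)=\partial[1+P(U-1)]\in K_0(\cJ).
\]

\begin{lemma}\label{lem:ind}
Whenever the indices below are defined, the following hold.
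\begin{enumerate}
\item\label{it:local} If $P(U-U')\in\cJ$, then $\ind(P,U)=\ind(P,U')$.
\item\label{it:sum} If $PQ=0$ and $(P+Q)(U-1)=U-1$, then $\ind(P,U)=-\ind(Q,U)$.
\item\label{it:nat} If $\alpha\colon\cE\to\cE'$ is a $*$-homomorphism, possibly non-unital, that maps $\cJ$ into an ideal $\cJ'$, then $\alpha_*\ind(P,U)=\ind(\alpha(P),1+\alpha(U-1))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part \ref{it:local} is immediate, and \ref{it:nat} is naturality of $\partial$. In \ref{it:sum}, the product of $1+P(U-1)$ and $1+Q(U-1)$ equals $U$ modulo $\cJ$. Since $U$ is unitary in $\cE$, we have $\partial[U]=0$.
\end{proof}

\section{Partitioned manifolds and the index theorem}\label{sec:theorem}

We now define the two indices in \eqref{eq:main} and state the theorem.

\subsection{The partitioned index}

Let $M$ be a connected, complete Riemannian manifold of dimension at least $2$, with metric $g_M$. Let $S\to M$ be a Hermitian vector bundle with a skew-adjoint Clifford action $c$ of $T^*M\cong TM$, so that $c(\xi)^2=-|\xi|^2$. Let $\nabla$ be a \emph{Dirac connection} on $S$: a Hermitian connection compatible with $c$ and the Levi-Civita connection. The Dirac operator $D=c\circ\nabla$ is formally self-adjoint and has symbol $c$. We write $U_M$ for its Cayley transform.

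Let $N$ be a connected \emph{partitioning hypersurface}. This means that $M=M_+\cup M_-$, where $M_\pm$ are closed submanifolds of codimension $0$ with boundary $N=M_+\cap M_-$. A path that leaves $M_+$ must meet $N$, so $M_+$ is an arm. Lemma \ref{lem:arm} therefore allows the following definition.

\begin{definition}
The \emph{partitioned index} of $D$ is
\[
\Ind(D;N)=\ind(1_{M_+},U_M)\in K_0(C^*(N\subseteq M)).
\]
\end{definition}

\begin{remark}
This agrees with \cite[Definition 2.14]{HdK}. There $\partial$ is applied to $1+\phi_+(U_M-1)$, for a bounded smooth function $\phi_+$ equal to $1_{M_+}$ outside some $B_R(N)$. The difference $(\phi_+-1_{M_+})(U_M-1)$ lies in $C^*(N\subseteq M)$. By naturality of $\partial$, it does not matter that a subalgebra of $\cF(M)$ is used there as the ambient algebra.
\end{remark}

\subsection{The index on the hypersurface}

Let $n$ be the unit normal field of $N$ pointing into $M_+$. The bundle $S_N=S|_N$ is graded by $\gamma=ic(n)$, and $TN$ acts on it by odd endomorphisms. Let $D_N$ be the Dirac operator of any Dirac connection on $S_N$ that preserves the grading. Then $\gamma D_N=-D_N\gamma$. Being closed in $M$, the manifold $N$ is complete, and its Riemannian distance satisfies $d_N\geq d_M|_N$.

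The \emph{coarse index} $\Ind(D_N)\in K_0(C^*(N))$ is the image under the index map of the part $T$ of $D_N(1+D_N^2)^{-1/2}$ that maps even sections to odd sections. Here the spaces of even and odd sections are identified as $N$-modules. This is also the class defined by coarse assembly in \cite{HdK}. For a contraction $T$, the index map is given by the standard formula
\[
\partial[T]=\left[\begin{pmatrix}1-T^*T&(1-T^*T)^{1/2}T^*\\ T(1-T^*T)^{1/2}&TT^*\end{pmatrix}\right]-\left[\begin{pmatrix}0&0\\0&1\end{pmatrix}\right].
\]
In our case this reads
\begin{equation}\label{eq:graph}
\Ind(D_N)=\Bigl[\tfrac{1-\gamma}{2}+(\gamma+D_N)(1+D_N^2)^{-1}\Bigr]-\Bigl[\tfrac{1-\gamma}{2}\Bigr].
\end{equation}
Both projections lie in $C^*(N)+\C1+\C\gamma$. This algebra is a split extension of $\C^2$ by $C^*(N)$, so its $K_0$-group contains $K_0(C^*(N))$.

\subsection{The theorem}

Let $\Phi=\Phi_M\colon K_0(C^*(N))\to K_0(C^*(N\subseteq M))$ be the map of Proposition \ref{prop:cover}. It is the map denoted by $\Phi$ in \cite{HdK}.

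\begin{theorem}[Partitioned manifold index theorem]\label{thm:main}
For every connected partitioning hypersurface $N\subseteq M$,
\[
\Phi(\Ind(D_N))=\Ind(D;N).
\]
\end{theorem}

Sections \ref{sec:product} and \ref{sec:general} contain the proof.

\begin{remark}
Theorem 2.23 in \cite{HdK} is the case where $M$ is oriented and odd-dimensional and (a)--(c) hold. Assumption (a) makes $\Phi$ invertible. That matters in applications, but it plays no part in the equality.
\end{remark}

\section{The product case}\label{sec:product}

Let $Z=\R\times N$, with the product metric $g_Z$, and identify $N$ with $\{0\}\times N$. Put $Z_\pm=\{(t,x):\pm t\geq0\}$. On the pullback $S_Z$ of $S_N$, consider the Dirac operator
\[
D_Z=-i\gamma\frac{\partial}{\partial t}+D_N,
\]
with symbol $c_Z$ and Cayley transform $U_Z$. In this section we prove the theorem for $Z$.

\begin{proposition}\label{prop:product}
We have $\ind(1_{Z_+},U_Z)=\Phi_Z(\Ind(D_N))$ in $K_0(C^*(N\subseteq Z))$.
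\end{proposition}

\subsection{A universal model}

Let $\tilde\cA$ be the $C^*$-algebra of continuous functions $a\colon[0,\infty]\to M_2(\C)$ such that $a(0)$ and $a(\infty)$ are diagonal. Let $\cA$ be the ideal of functions with $a(\infty)=0$. Put
\[
\gamma_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\delta(\lambda)=\begin{pmatrix}0&\lambda\\\lambda&0\end{pmatrix}.
\]
For $f,g\in C_0(\R)+\C$, with even parts $f_0,g_0$ and odd parts $f_1,g_1$, we have
\[
f(\delta)+g(\delta)\gamma_0=\begin{pmatrix}f_0+g_0&f_1-g_1\\f_1+g_1&f_0-g_0\end{pmatrix}.
\]
So every element of $\tilde\cA$ has this form for unique $f$ and $g$. Products and adjoints of such elements are determined by the rule $\gamma_0f(\delta)=f(-\delta)\gamma_0$, which also holds for $\gamma$ and $D_N$. Hence
\[
\theta\colon\tilde\cA\to\cF(N),\qquad f(\delta)+g(\delta)\gamma_0\mapsto f(D_N)+g(D_N)\gamma
\]
is a unital $*$-homomorphism. It maps $\cA$ into $C^*(N)$. By \eqref{eq:graph}, we have $\Ind(D_N)=\theta_*\beta$, where
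\[
\beta=\Bigl[\tfrac{1-\gamma_0}{2}+(\gamma_0+\delta)(1+\delta^2)^{-1}\Bigr]-\Bigl[\tfrac{1-\gamma_0}{2}\Bigr]\in K_0(\cA).
\]

We next build a model for the partitioned index. For $\tau\in\R$, the square of $\tau\gamma_0+\delta$ is $\tau^2+\delta^2$, so its Cayley transform is
\[
u(\tau)=1-2i(\tau\gamma_0+\delta-i)(1+\tau^2+\delta^2)^{-1}.
\]
Thus $u$ is a unitary in $1+C_0(\R)\otimes\cA$. (All tensor products are spatial.) Let $D_\R=-i\,d/dt$ on $L^2(\R)$. We embed $C_0(\R)$ into $C^*(\R)$ by $f\mapsto f(D_\R)$, and so regard $u$ as an element of $\cF(\R)\otimes\tilde\cA$.

The ideal $C^*(\{0\}\subseteq\R)$ is the algebra $\cK$ of compact operators. By Lemma \ref{lem:arm}, the projection $P=1_{[0,\infty)}$ commutes with $C_0(\R)$ modulo $\cK$. We therefore have a class
\[
\ind(P\otimes1,u)\in K_0(\cK\otimes\cA).
\]
Fix a compactly supported unit vector $\eta\in L^2(\R)$, let $p$ be the projection onto $\C\eta$, and define $\iota\colon\cA\to\cK\otimes\cA$ by $\iota(a)=p\otimes a$.

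\begin{lemma}\label{lem:universal}
We have $\ind(P\otimes1,u)=\iota_*\beta$.
\end{lemma}
\begin{proof}
Evaluation at $\lambda=0$ gives an exact sequence
\[
0\to C_0((0,\infty))\otimes M_2(\cK)\to\cK\otimes\cA\to\cK\oplus\cK\to0.
\]
The $K_0$-group of the ideal is $K_1(\cK)=0$. So evaluation maps $K_0(\cK\otimes\cA)$ injectively into $\Z\oplus\Z$, and it is enough to compare the two classes there.

At $\lambda=0$, the projections defining $\beta$ are $\diag(1,0)$ and $\diag(0,1)$. So $\iota_*\beta$ maps to $(1,-1)$.

At $\lambda=0$, the unitary $u$ is $\diag(z,z^*)$, with $z=(D_\R-i)(D_\R+i)^{-1}$. Now
\[
1+P(z-1)=(D_\R-i\sgn(t))(D_\R+i)^{-1}.
\]
The kernel of $D_\R-i\sgn(t)=-i(d/dt+\sgn(t))$ is spanned by $e^{-|t|}$. The adjoint has zero kernel, because $e^{|t|}\notin L^2(\R)$. Hence $\ind(P,z)=1$. Modulo $\cK$, the operator $1+P(z^*-1)$ is the adjoint of $1+P(z-1)$, so $\ind(P,z^*)=-1$. Thus $\ind(P\otimes1,u)$ also maps to $(1,-1)$.
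\end{proof}

\subsection{Proof of the product case}

\begin{proof}[Proof of Proposition \ref{prop:product}]
Write $L^2(Z;S_Z)=L^2(\R)\otimes L^2(N;S_N)$, and consider
\[
\Theta=\id\otimes\,\theta\colon\cF(\R)\otimes\tilde\cA\to\cF(Z).
\]
Suppose that $k\in\cK$ is supported near $0$, and that $T$ is a locally compact operator of finite propagation over $N$. Then $k\otimes T$ is locally compact, has finite propagation and is supported near $N$. So $\Theta$ maps $\cK\otimes\cA$ into $C^*(N\subseteq Z)$.

We have $\Theta(P\otimes1)=1_{Z_+}$. The Fourier transform in $t$ turns $D_Z$ into the family $\tau\gamma+D_N$, whose Cayley transform is $\theta(u(\tau))$. Hence $\Theta(u)=U_Z$. Finally, $\Theta(\iota(a))=V\theta(a)V^*$, where the isometry $Vv=\eta\otimes v$ covers the inclusion $N\subseteq Z$. Lemmas \ref{lem:ind}\,\ref{it:nat} and \ref{lem:universal} now give
\[
\ind(1_{Z_+},U_Z)=\Theta_*\ind(P\otimes1,u)=\Theta_*\iota_*\beta=\Phi_Z(\theta_*\beta)=\Phi_Z(\Ind(D_N)).\qedhere
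\]
\end{proof}

\section{The general case: reduction to the product}\label{sec:general}

We compare $M$ with $Z$ inside a space that contains both.

\subsection{The cross}

Identify $M$ with $\{0\}\times M$, and let
\[
X=M\cup Z\subseteq\R\times M,
\]
with the distance $d_X$ restricted from the Riemannian product $\R\times M$. This is a proper metric space, and $M\cap Z=N$. Since $d_X$ dominates the distances in both factors, each of the four sets $M_\pm$ and $Z_\pm$ is an arm. We form the algebras of $X$ on the ample module
\[
H=L^2(M;S)\oplus L^2(Z;S_Z),
\]
and write $\cJ=C^*(N\subseteq X)$. As $N$ has measure zero, the four projections $1_{M_\pm}$ and $1_{Z_\pm}$ are mutually orthogonal.

For $Y=M$ or $Y=Z$, the set $Y$ is closed in $X$ and $d_X\leq d_Y$ on $Y$. So extension by zero defines a $*$-homomorphism $j_Y\colon\cF(Y)\to\cF(X)$ that maps $C^*(N\subseteq Y)$ into $\cJ$. An isometry covering $N\subseteq Y$ also covers $N\subseteq X$, so
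\begin{equation}\label{eq:j}
(j_Y)_*\circ\Phi_Y=\Phi_X.
\end{equation}
For $Y=M$, this identity also holds when $N$ is given the distance $d_M|_N=d_X|_N$. Then $\Phi_M$ and $\Phi_X$ are isomorphisms, by Proposition \ref{prop:cover}. It follows that
\begin{equation}\label{eq:iso}
(j_M)_*\colon K_0(C^*(N\subseteq M))\to K_0(\cJ)\quad\text{is an isomorphism.}
\end{equation}

\subsection{Gluing}

By the tubular neighbourhood theorem, $(t,x)\mapsto\exp_x(tn_x)$ identifies an open neighbourhood $\Omega$ of $N$ in $Z$ with an open neighbourhood of $N$ in $M$, matching $\Omega\cap Z_\pm$ with $\Omega\cap M_\pm$. The width of $\Omega$ need not be bounded below. Parallel transport along the normal geodesics identifies $S$ and $S_Z$ unitarily over $\Omega$.

At points of $N$ the symbols $c$ and $c_Z$ agree, because $c(n)=-i\gamma$. After shrinking $\Omega$, we may therefore assume that on $\Omega$,
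\begin{equation}\label{eq:close}
|t|<1\qquad\text{and}\qquad\|c(\xi)-c_Z(\xi)\|\leq\tfrac12|\xi|_{g_Z}\quad\text{for all covectors $\xi$.}
\end{equation}
Since $\|c(\xi)\|=|\xi|_{g_M}$ and $\|c_Z(\xi)\|=|\xi|_{g_Z}$, this gives $\frac14g_Z\leq g_M\leq4g_Z$ on $\Omega$.

Glue the open sets $M_+\cup\Omega\subseteq M$ and $Z_-\cup\Omega\subseteq Z$ along $\Omega$, together with their Hermitian bundles. The result is a manifold $W$ with a Hermitian bundle $S_W$. It is the union of the closed subsets $M_+$ and $Z_-$, which meet in $N$. So as a topological space,
\[
W=M_+\cup Z_-\subseteq X.
\]
Choose a smooth partition of unity $\psi_M+\psi_Z=1$ on $W$ subordinate to the two open sets. Put $g_W=\psi_Mg_M+\psi_Zg_Z$, and let $D_W$ be the formally self-adjoint part of $\psi_MD+\psi_ZD_Z$ with respect to $g_W$.

\begin{lemma}\label{lem:W}
We have $d_X\leq2d_W$ on $W$, and $W$ is complete. The operator $D_W$ is elliptic, with $\|\sigma_{D_W}(\xi)\|\leq2|\xi|_{g_W}$.
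\end{lemma}
\begin{proof}
The metric $g_W$ is within a factor $4$ of each of $g_M$ and $g_Z$, wherever these are defined. By transversality, $d_W$ can be computed with paths that meet $N$ finitely often. Such a path is at most twice as long in $\R\times M$ as in $W$, so $d_X\leq2d_W$. As $W$ is closed in $X$, its closed $d_W$-bounded subsets are then compact. So $W$ is complete.

The symbol $\psi_Mc+\psi_Zc_Z$ is skew-adjoint, so it is also the symbol of $D_W$. This gives the norm bound. Outside $\Omega$ the symbol equals $c$ or $c_Z$. On $\Omega$, its value at a $g_Z$-unit covector $\xi$ is within $\frac12$ of the unitary $c_Z(\xi)$, by \eqref{eq:close}. So it is invertible.
\end{proof}

Multiplication by the square roots of the ratios of the volume densities identifies $L^2(W;S_W)$ unitarily with $(1_{M_+}+1_{Z_-})H$. This identification commutes with $C_0(X)$ and is the identity outside $\Omega$.

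We now have three operators $D_Y$ on subspaces of $H$, for $Y\in\{M,Z,W\}$, where $D_M=D$. By Proposition \ref{prop:analysis} and Lemma \ref{lem:W}, each $e^{isD_Y}$ has propagation at most $4|s|$ with respect to $d_X$. For $\varphi\in C_0(\R)$, extend $\varphi(D_Y)$ by zero to $H$. It then lies in $C^*(X)$, since $Y$ is closed in $X$. Correspondingly, we extend the Cayley transform $U_Y$ of $D_Y$ by the identity, which gives a unitary in $1+C^*(X)$. By Lemma \ref{lem:arm}, the class $\ind(1_A,U_Y)\in K_0(\cJ)$ is defined for every arm $A$.

\begin{lemma}\label{lem:compare}
The operators $1_{M_+}(U_M-U_W)$ and $1_{Z_-}(U_Z-U_W)$ lie in $\cJ$.
\end{lemma}
\begin{proof}
Let $(A,Y)$ be $(M_+,M)$ or $(Z_-,Z)$, and put $A_r=\{a\in A:d_X(a,N)>r\}$. The set $A_1$ is open in both $Y$ and $W$, and it is disjoint from $\Omega$ by \eqref{eq:close}. So $g_W=g_Y$ and $D_W=D_Y$ on $A_1$.

Suppose that $\hat\varphi\in C_c^\infty(\R)$ is supported in $[-s_0,s_0]$, and put $r=4s_0+2$. Let $v$ be a smooth section with compact support in $A_r$. For $|s|\leq s_0$, the section $v_s=e^{isD_Y}v$ is smooth by elliptic regularity, and is supported within distance $4s_0$ of the support of $v$. By \eqref{eq:arm}, its support is a compact subset of $A_1$. Hence $D_Wv_s=D_Yv_s$, so $e^{-isD_W}v_s$ has zero derivative in $s$. This shows that $e^{isD_W}v=e^{isD_Y}v$ for $|s|\leq s_0$.

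By \eqref{eq:fourier}, the operator
\[
T=(\varphi(D_Y)-\varphi(D_W))1_A
\]
vanishes on all such $v$. Therefore $T=T1_{B_{r+1}(N)}$. As $T$ is locally compact and has finite propagation, it lies in $\cJ$. By density, this holds for all $\varphi\in C_0(\R)$. Take $\varphi(x)=(x-i)^{-1}$ and pass to adjoints.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $(1_{M_+}+1_{Z_-})(U_W-1)=U_W-1$ and $(1_{Z_+}+1_{Z_-})(U_Z-1)=U_Z-1$. So in $K_0(\cJ)$,
\begin{align*}
(j_M)_*\Ind(D;N)
&=\ind(1_{M_+},U_M)&&\text{by Lemma \ref{lem:ind}\,\ref{it:nat}}\\
&=\ind(1_{M_+},U_W)&&\text{by Lemmas \ref{lem:compare} and \ref{lem:ind}\,\ref{it:local}}\\
&=-\ind(1_{Z_-},U_W)&&\text{by Lemma \ref{lem:ind}\,\ref{it:sum}}\\
&=-\ind(1_{Z_-},U_Z)&&\text{by Lemmas \ref{lem:compare} and \ref{lem:ind}\,\ref{it:local}}\\
&=\ind(1_{Z_+},U_Z)&&\text{by Lemma \ref{lem:ind}\,\ref{it:sum}}\\
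&=(j_Z)_*\Phi_Z(\Ind(D_N))&&\text{by Proposition \ref{prop:product}}\\
&=(j_M)_*\Phi(\Ind(D_N))&&\text{by \eqref{eq:j}.}
\end{align*}
The theorem follows from \eqref{eq:iso}.
\end{proof}

\section{A generalization: disconnected hypersurfaces}

Keep $M$ connected, but let $N$ have any number of components, and give $N$ the distance $d_M|_N$. This distance is at most the Riemannian distance on each component, and a compact set meets only finitely many components. So Proposition \ref{prop:analysis}, applied componentwise, shows that $\varphi(D_N)\in C^*(N,d_M|_N)$ for all $\varphi\in C_0(\R)$. Formula \eqref{eq:graph} then defines a class $\Ind(D_N)\in K_0(C^*(N,d_M|_N))$.

\begin{theorem}\label{thm:disconnected}
For every partitioning hypersurface $N\subseteq M$, the isomorphism $\Phi_M\colon K_0(C^*(N,d_M|_N))\to K_0(C^*(N\subseteq M))$ maps $\Ind(D_N)$ to $\Ind(D;N)$.
\end{theorem}
\begin{proof}
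Give $Z$ the distance $d_X|_Z$, which is the product of the Euclidean distance and $d_M|_N$. In Sections \ref{sec:product} and \ref{sec:general}, connectedness of $N$ served only to make the Riemannian distances on $N$, $Z$ and $W$ finite. The first two have now been replaced. The third occurs only in the bound $d_X\leq2d_W$, which holds on each component of $W$. So both sections apply unchanged, with Proposition \ref{prop:analysis} used componentwise.
\end{proof}

If $N$ has finitely many components, then the projections in \eqref{eq:graph} are finite direct sums. In that case $\Ind(D;N)$ is the sum of the images of the coarse indices of the components. This is the formula of \cite[Section 5.2]{HdK}, without the four assumptions made there.

\end{document}
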